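# Boundary conditions at finite distance for the time-dependent N-body Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transparent conditions are derived for $N$ particles of arbitrary masses, whose pair forces may have arbitrary time-dependent cores and repulsive Coulomb tails. In continuous time they take the form of an exact local equation. In the split-operator scheme, $O(\ln^2(n/\tau\varepsilon))$ functions on the boundary give accuracy $\varepsilon$ over $n$ steps of length $\tau$, uniformly in the cores and the initial state. A squared logarithm is shown to be necessary even in one dimension.

## I. Introduction

Wave packet propagation is a standard tool for studying reactions in nuclear, atomic and molecular physics. Such a calculation is confined to a bounded region and needs a rule for the waves that reach its border. The methods are surveyed in [1].

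One way is to use an exact boundary condition. After the one-dimensional result of Baskakov and Popov [2], Mangin-Brinet, Carbonell and Gignoux [3] obtained such a condition for any domain containing the interaction. It involves the whole past of the boundary values. Later work treated uniform laser fields [4], boxes [5] and static one-dimensional exterior potentials [6], and compressed the history [7]. For a free exterior in one dimension, $O(\ln^2 n)$ auxiliary variables suffice for $n$ time steps, with proved stability [8].

These results need a solvable exterior problem. Ref. [3] proposes the three-body problem, including Coulomb scattering above threshold, as a further application. There, however, no bounded domain contains the interaction. Two particles keep interacting however far away the third one is, and the exterior propagator is unknown.

A second way is exterior complex scaling [9], which is successful in stationary break-up calculations [10] and as an absorber in time-dependent ones [11]. Its usual forms require analytic pair potentials when $N\ge3$. To define resonances of static Hamiltonians, Gérard [12] relaxed this requirement by distorting along the vector field of Graf [13]. A third way is to filter out outgoing waves in phase space, on several scales if necessary, as Soffer and Stucchio do for decaying potentials [14].

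The purpose of this paper is to treat the $N$-body problem without its exterior propagator and without any regularity of the forces at short distance. The main result, Theorem 2, replaces the exterior by $O(\ln^2(n/\tau\varepsilon))$ boundary functions in an unconditionally stable scheme. Elastic, rearrangement and break-up channels are all covered, at the order previously reached for a free particle. To our knowledge no polylogarithmic bound was known for three or more interacting particles. The proof rests on a new estimate: the complex-scaled propagator grows at most polynomially in time, whatever the cores.

Section II constructs the integration domain. Section III gives the exact formulation in continuous time and Section IV the discrete boundary conditions. Section V proves a lower bound in one dimension. Examples follow in Section VI, and the limitations are discussed in the conclusion.

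## II. An integration domain for N particles

Consider $N\ge2$ particles in $\mathbb R^\nu$ with masses $m_i$. The configuration space $X=\{x:\sum m_ix_i=0\}$ has dimension $d=\nu(N-1)$ and scalar product $x\cdot x'=\sum m_i\,x_i\cdot x_i'$. Dot products are extended bilinearly to complex vectors, and $x_{ij}=x_i-x_j$. In suitable units,

$$i\partial_t\Psi=(-\nabla^2+V)\Psi,\qquad V=V_0(x,t)+\sum_{i<j}V_{ij}(x_{ij},t).\tag{1}$$

The potentials are real Borel functions. The term $V_0$ vanishes outside the interior of the integration domain $D$ defined below. The initial state $\Psi_0$ is supported in $D$ and has $L^2$ norm one.

Nothing more is assumed of $V_{ij}$ in the *core* $|x_{ij}|<b$. For $|x_{ij}|\ge b$ it equals a static *tail* $U_{ij}(|x_{ij}|)$. We assume that $U_{ij}(r)$ is bounded and holomorphic for $|r|>b/2$, $|\arg r|<\pi/8$, and that in this region

$$\operatorname{Im}U_{ij}(r)\le g\,|r|^{-2}\quad\text{when }\operatorname{Im}r\ge0.\tag{2}$$

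This allows vanishing tails and repulsive Coulomb tails. It also allows Yukawa, Gaussian and $r^{-k}$ ($k\ge2$) tails of either sign. The positive constants $C,c,\gamma$ may change from line to line. They depend only on $N$, $\nu$, the masses, $b$, $g$ and the size $\rho$ of $D$.

We want the outward normals of $D$ to leave $x_{ij}$ unchanged inside the core of the pair $ij$. Convex functions with this property go back to Graf, Yafaev and Dereziński [13]. We use an explicit one, the weighted sum of pair distances. With $B$ the closed unit ball of $X$, put

$$h(p)=\sum_{i<j}m_im_j|p_{ij}|,\qquad Z=\{x:\ x\cdot p\le h(p)\ \text{for all }p\in X\},\qquad D_\lambda=\lambda Z+B.$$

We take $D=D_\rho$, where $\rho(m_i+m_j)\ge b$ for all pairs, and call its boundary $\Sigma$.

Let $p=p(x,\lambda)$ be $x$ minus its nearest point in $D_\lambda$. It is the gradient of $\frac12\operatorname{dist}(x,D_\lambda)^2$. The point $x-p$ is a subgradient at $p$ of the support function $\lambda h+|\cdot|$ of $D_\lambda$. For $p\ne0$ this reads

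$$x_i=(1+|p|^{-1})p_i+\lambda\sum_{l\ne i}m_l\,\hat p_{il},$$

where $\hat p_{il}=-\hat p_{li}$ is a subgradient of the norm of $\mathbb R^\nu$ at $p_{il}$. Subgradients are monotone and $p_{ij}=p_{il}-p_{jl}$, so $(\hat p_{il}-\hat p_{jl})\cdot p_{ij}\ge0$. Hence

$$x_{ij}\cdot p_{ij}\ge|p_{ij}|\,\big(\lambda(m_i+m_j)+|p_{ij}|\big).\tag{3}$$

Adding the subgradient inequalities for $p$ and $p'=p(x',\lambda')$ gives

$$(x-x')\cdot(p-p')\ge|p-p'|^2-C|\lambda-\lambda'|\,|p-p'|.\tag{4}$$

In particular $p$ is 1-Lipschitz in $x$ and Lipschitz in $\lambda$.

We now smooth and enlarge the domain on a scale $\delta\ge0$:

$$v(x,\delta)=\mathbb E\,p(x-\delta y,\ \rho+\delta y_0).$$

Here $\mathbb E$ is the average against a fixed smooth probability density supported in $y\in B$, $c_0\le y_0\le c_0+1$. The constant $c_0$ is so large that $B\subset c_0Z$ and $c_0(m_i+m_j)\ge1+|y_{ij}|$ for $y\in B$.

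The field $v$ vanishes on $D$, is Lipschitz in $(x,\delta)$, and satisfies $|v-x|\le C(1+\delta)$. The matrix $S=\partial_xv$ is symmetric with $0\le S\le1$ (almost everywhere if $\delta=0$). For $\delta>0$, $v$ is a mollified Lipschitz function, so its derivatives of order $k\ge1$ in $(x,\delta)$ are $O(\delta^{1-k})$.

Write $\xi=x-x'$ and $\eta=v(x,\delta)-v(x',\delta')$. Averaging (3) and (4), with the inequalities of Jensen and Young, gives

$$x_{ij}\cdot v_{ij}\ge|v_{ij}|\,(b+\delta+|v_{ij}|),\tag{5}$$

$$\xi\cdot\eta\ge\tfrac12|\eta|^2-C(\delta-\delta')^2.\tag{6}$$

For $\delta>0$ the infinitesimal form of (6) implies $\xi\cdot S\xi+e\,\xi\cdot\partial_\delta v+Ce^2\ge0$ for all real $e$. Taking the discriminant, and then treating real and imaginary parts separately, we get

$$|\xi\cdot\partial_\delta v|\le C|S^{1/2}\xi|\quad\text{for all complex }\xi.\tag{7}$$

## III. Exact conditions for the time-dependent N-body equation

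For complex $\zeta$ with $|\zeta|<1/4$, define the contour of scale $\delta$ by

$$z=x+\zeta v(x,\delta),\qquad J=1+\zeta S,\qquad a=(\det J)^{1/2},$$

with the branch $a=1$ at $\zeta=0$. For real $\zeta$ the map $x\mapsto z$ is a bi-Lipschitz bijection of $X$ fixing $D$ pointwise, and $T_\delta\psi=a\,\psi(z)$ is unitary. All estimates will be made at

$$\zeta_*=e^{i\theta}-1,\qquad\theta=1/4.$$

### A. The potential on a contour

For real $\zeta$ we have $V_0(z,t)=V_0(x,t)$, and a pair with $v_{ij}=0$ is unaffected. If $v_{ij}\ne0$, then (5) gives $|x_{ij}|\ge b+\delta+|v_{ij}|$ and $|z_{ij}|\ge b$. The pair potential is then $U_{ij}(r)$ with $r^2=z_{ij}\cdot z_{ij}$.

The same rule defines $V(z,t)$ for complex $\zeta$. Indeed $|r^2-|x_{ij}|^2|\le\frac9{16}|x_{ij}|^2$, which keeps $r$ in the region of analyticity. At $\zeta_*$, (5) gives $\operatorname{Im}r^2\ge0$, and (2) yields

$$\operatorname{Im}V(z,t)\le C(b+\delta)^{-2}.\tag{8}$$

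Multiplication by $e^{-i\tau V(z,t)}$ is bounded and holomorphic in $\zeta$. Only the tails have been continued analytically.

### B. The free propagator between two contours

Let $\omega=i+\beta$, where $0<\beta\le1$ is a regularization to be removed later. Let $K_\zeta(t;\delta,\delta')$ be the operator with kernel

$$a\,a'\,(4\pi\omega t)^{-d/2}\exp\!\Big(-\frac{(z-z')^2}{4\omega t}\Big),$$

where primes refer to $(x',\delta')$. For real $\zeta$ it equals $T_\delta e^{\omega t\nabla^2}T_{\delta'}^{-1}$.

We have $z-z'=\xi+\zeta\eta$ and $|\eta|\le|\xi|+C|\delta-\delta'|$. Together with (6), this gives

$$\operatorname{Re}(z-z')^2\ge\tfrac14|\xi|^2-C(\delta-\delta')^2,$$

$$\operatorname{Im}(z-z')^2\ge\operatorname{Im}\zeta\,\big(\tfrac12|\eta|^2-C(\delta-\delta')^2\big)\quad\text{if }\operatorname{Im}\zeta\ge0.$$

In all cases $|\operatorname{Im}(z-z')^2|\le C|\operatorname{Im}\zeta|\,(|\xi|^2+(\delta-\delta')^2)$. Moreover

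$$\operatorname{Re}\frac{(z-z')^2}{\omega}=\frac{\beta\operatorname{Re}(z-z')^2+\operatorname{Im}(z-z')^2}{1+\beta^2}.$$

For fixed $\beta$ the kernel therefore has a Gaussian bound in $\xi$ throughout $\{|\zeta|<1/4,\ \operatorname{Im}\zeta>-c\beta\}$. Thus $K_\zeta$ is bounded and holomorphic on this set.

Now take $\zeta=\zeta_*$, $t\le1$ and $(\delta-\delta')^2\le4t$. The kernel is bounded by $Ct^{-d/2}e^{-c|\eta|^2}$, and $|\eta|\ge|\xi|-C(1+\delta+\delta')$. Schur's test gives, uniformly in $\beta$,

$$\|K_{\zeta_*}\|+\|[\,|x|,K_{\zeta_*}]\|\le Ct^{-d/2}(1+\delta+\delta')^{d+1}.\tag{9}$$

A sharper bound holds between smooth contours. Let $\delta(t)>0$ be piecewise $C^1$. Let $w(t)=K_{\zeta_*}(t;\delta(t),\delta(0))w_0$, with $w_0$ continuous and compactly supported. For $t>0$, $w$ is smooth in $x$ with Gaussian decay. The substitution $x'=x-\sqrt t\,y$ and dominated convergence show that $w(t)\to w_0$ in $L^2$ as $t\to0$.

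The function $w/a$ is the restriction to the moving contour of an entire solution of $\partial_tu=\omega\nabla_z^2u$. The chain rule and the Piola identity $\nabla\cdot(a^2J^{-1})=0$ give

$$\partial_tw=-\omega\tilde H_0w+Y\cdot\nabla w+\tfrac12(\nabla\cdot Y)w,$$

where

$$\tilde H_0=-\nabla\cdot J^{-2}\nabla+q,\qquad q=a^{-1}\nabla\cdot(J^{-2}\nabla a),\qquad Y=\dot\delta\,\zeta_*J^{-1}\partial_\delta v.$$

Here $|q|\le C\delta^{-2}$. Diagonalizing $S$ shows that

$$\operatorname{Re}J^{-2}\ge c,\qquad\operatorname{Im}J^{-2}\le-cS.\tag{10}$$

The real part of $Y$ does not contribute to $\frac d{dt}\|w\|^2$. Its imaginary part is $\dot\delta\,(\operatorname{Im}\zeta_*)(J\bar J)^{-1}\partial_\delta v$, and $J$ commutes with $S$. By (7) and (10),

$$\frac d{dt}\|w\|^2\le-c\|S^{1/2}\nabla w\|^2+C|\dot\delta|\,\|S^{1/2}\nabla w\|\,\|w\|+C\delta^{-2}\|w\|^2.$$

The motion of the contour is thus controlled by the dissipation. Completing the square gives, uniformly in $\beta$,

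$$\|K_{\zeta_*}(t;\delta(t),\delta(0))\|\le\exp\Big(C\int_0^t(\delta^{-2}+\dot\delta^2)\,dt'\Big).\tag{11}$$

### C. The exact equation

Let $W_l=e^{-i\tau V(x,l\tau)}$ and $\mathcal U=W_ke^{\omega\tau\nabla^2}\cdots W_1e^{\omega\tau\nabla^2}$. For any scales $\delta_0,\dots,\delta_k\ge0$ put

$$\mathcal U_\zeta=P_k\cdots P_1,\qquad P_l=e^{-i\tau V(z(x,\delta_l),\,l\tau)}K_\zeta(\tau;\delta_l,\delta_{l-1}).\tag{12}$$

This operator is holomorphic in $\zeta$ and equals $T_{\delta_k}\mathcal U\,T_{\delta_0}^{-1}$ for real $\zeta$. By the identity theorem,

$$\mathcal U_{\zeta_*}\ \text{is independent of }\delta_1,\dots,\delta_{k-1},\qquad 1_D\,\mathcal U_{\zeta_*}1_D=1_D\,\mathcal U\,1_D.\tag{13}$$

For the rest of this section, suppose that $V$ is bounded and strongly continuous in $t$. Fix $\delta>0$ and $\zeta=\zeta_*$, and consider

$$i\partial_tw=\big[-\nabla\cdot J^{-2}\nabla+q+V(z,t)\big]w,\qquad w(0)=\Psi_0.\tag{14}$$

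By (10), $\tilde H_0$ is defined by a closed sectorial form on $H^1$ whose imaginary part is bounded above. Hence $-i\tilde H_0$ generates a semigroup, and (14) has a unique mild solution. By uniqueness, $K_{\zeta_*}(t;\delta,\delta)=e^{-\omega t\tilde H_0}$, which tends strongly to $e^{-it\tilde H_0}$ as $\beta\to0$.

Take all $\delta_l=\delta$ and $\tau=T/k$. Let $\beta\to0$ and then $k\to\infty$. The Trotter formula for bounded, strongly continuous perturbations shows that $\mathcal U_{\zeta_*}$ and $\mathcal U$ tend strongly to the propagators of (14) and (1). The second part of (13) gives $w=\Psi$ in $D$.

On a fixed contour, (8) and (11) only bound the propagator by $e^{CT/\delta^2}$. The first part of (13), however, allows the contour to expand and then return:

$$\delta(t)^2=\delta^2+\min(t,T-t),\qquad\delta_l=\delta(l\tau).$$

For this path $\int_0^T(\delta(t)^{-2}+\dot\delta^2)\,dt=\frac52\ln(1+T/2\delta^2)$. The growth is therefore polynomial.

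Finally we truncate (14). Let $\bar s(x)=\mathbb E\operatorname{dist}(x-\delta y,D_{\rho+\delta y_0})$, which vanishes on $D$. The Hessian of half a squared convex distance dominates the tensor square of the gradient of that distance. Averaging gives $|\xi\cdot\nabla\bar s|\le|S^{1/2}\xi|$. For $R\ge\delta$ and the weight $\varpi=e^{\lambda\min(\bar s,R)}$, $\lambda>0$, the energy identity then gives

$$\frac d{dt}\|\varpi w\|^2+c\|\varpi S^{1/2}\nabla w\|^2\le C(\delta^{-2}+\lambda^2)\|\varpi w\|^2.$$

Let $w_R$ solve (14) in the bounded set $\{\bar s<R\}$ with Dirichlet conditions. Let $\varphi(\bar s)$ decrease linearly from 1 at $\bar s=R/2$ to 0 at $\bar s=R$, and put $e=\varphi w-w_R$. The cutoff adds to the energy identity for $e$ the term

$$2\operatorname{Im}\int\nabla\varphi\cdot J^{-2}(\bar e\,\nabla w-w\nabla\bar e).$$

Absorbing $S^{1/2}\nabla e$ in the dissipation, we find

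$$\frac d{dt}\|e\|^2\le C\delta^{-2}\|e\|^2+Ce^{-\lambda R}\big(\|\varpi S^{1/2}\nabla w\|^2+R^{-2}\|\varpi w\|^2\big).$$

Hence $\|e\|^2\le C\exp(C(\delta^{-2}+\lambda^2)T-\lambda R)$ for $t\le T$, and we choose $\lambda=R/2CT$. These identities are valid for $V$ piecewise constant in time and $\Psi_0$ smooth and supported in the interior of $D$. The general estimate follows by approximation. We have proved:

**Theorem 1.** *Let $V$ be as in Section II, bounded and strongly continuous in time, and let $\delta>0$.*

1. *The solution of the local equation (14) equals $\Psi$ in $D$ for all $t\ge0$.*
2. *Its propagator over any time interval of length $T$ has norm at most $(1+T/\delta^2)^\gamma$.*
3. *For $R\ge\delta$ and $t\le T$, $\ \|w_R(t)-\Psi(t)\|_{L^2(D)}\le C\exp(CT/\delta^2-cR^2/T)$.*

With $\delta=\sqrt T$, a layer of thickness $O(\sqrt{T\ln(1/\varepsilon)})$ gives accuracy $\varepsilon$. We next replace this layer by a polylogarithmic number of functions on $\Sigma$.

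## IV. Boundary conditions in the split-operator scheme

The whole-space split-operator scheme [15] with step $0<\tau\le1$ is

$$\Psi_k=W_kK\,\Psi_{k-1},\qquad K=e^{i\tau\nabla^2}.\tag{15}$$

Its symmetric version differs only by pointwise phases at the initial and final times. The cores need no longer be bounded or continuous in time. We write $\lesssim$ for an inequality that holds up to a factor $C(n/\tau)^\gamma$ for all step indices not exceeding $n$.

### A. The boundary fields

The surface $\Sigma$ is $C^{1,1}$. Each exterior point is uniquely $x=\sigma+s\,\mathbf n(\sigma)$, with $\sigma\in\Sigma$, $s>0$ and $\mathbf n$ the outward normal. Write $dx=\mu(\sigma,s)\,ds\,d\sigma$, and set $s=0$ on $D$.

Split $V=V_s+V_L$, where $V_L=\sum_{i<j}U_{ij}1_{|x_{ij}|\ge b}$ collects the tails. By (5) with $\delta=0$, either $\mathbf n_{ij}=0$ or the whole normal lies outside the core of the pair $ij$. Therefore

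$$V_s(\sigma+s\mathbf n,t)=V_s(\sigma,t).\tag{16}$$

Choose $L\ge2$ and set

$$M=4\ln L,\qquad\ell=2\ln(ML^{d+1}),\qquad\kappa_\alpha=\frac{\pi\alpha}{2\ell}\quad(\alpha\in\mathbb Z).$$

Define isometries $E_\alpha:L^2(\Sigma)\to L^2(X\setminus D)$, with mutually orthogonal ranges, by

$$(E_\alpha\phi)(\sigma+s\mathbf n)=\frac{s^{i\kappa_\alpha}\,\phi(\sigma)}{\sqrt{4\ell\,s\,\mu(\sigma,s)}}\;1_{|\ln s|\le2\ell}.$$

Let $E_D$ be extension by zero from $D$. With the mask $\chi=e^{-|x|^2/L^2}$, put

$$\mathcal K_{\alpha\alpha'}=E_\alpha^*\,\chi\,e^{-i\tau V_L}K\,E_{\alpha'},\qquad f(\kappa)=\frac1{2\sqrt\pi}\int_{-M}^Me^{-(\kappa-\kappa')^2/4}\,d\kappa',$$

where either index of $\mathcal K$ may also be $D$. We keep only the indices with $|\kappa_\alpha|\le2M$. Their number is

$$N_f\le1+8M\ell/\pi\le C\ln^2L.$$

The unknowns are $\psi_k$ in $D$ and the $N_f$ fields $\phi_k^\alpha$ on $\Sigma$. They start from $\psi_0=\Psi_0$, $\phi_0^\alpha=0$, and obey

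$$\begin{aligned}\psi_k&=e^{-i\tau V_s(x,k\tau)}\Big[\mathcal K_{DD}\psi_{k-1}+\sum_{\alpha'}\mathcal K_{D\alpha'}\phi^{\alpha'}_{k-1}\Big],\\ \phi_k^\alpha&=f(\kappa_\alpha)\,e^{-i\tau V_s(\sigma,k\tau)}\Big[\mathcal K_{\alpha D}\psi_{k-1}+\sum_{\alpha'}\mathcal K_{\alpha\alpha'}\phi^{\alpha'}_{k-1}\Big].\end{aligned}\tag{17}$$

These are the discrete boundary conditions. By (16), the function $\Xi_k=E_D\psi_k+\sum E_\alpha\phi_k^\alpha$ satisfies

$$\Xi_k=F_LB_k\,\Xi_{k-1},\qquad B_k=\chi W_kK,\qquad F_L=1_D+\sum_{|\kappa_\alpha|\le2M}f(\kappa_\alpha)E_\alpha E_\alpha^*.\tag{18}$$

Both $F_L$ and $B_k$ are contractions, so the scheme is stable.

### B. Outgoing waves do not return

The map $\psi\mapsto(s\mu)^{1/2}\psi$ identifies $L^2(X\setminus D)$ with $L^2(\Sigma\times\mathbb R)$, in the variable $y=\ln s$. Let $A=-i\partial_y$ there, and $A=0$ on $L^2(D)$. This operator generates dilations along the normals, and $T_0=(1+\zeta)^{iA}$ for real $\zeta$. As in the Mellin approach to scattering [16], large positive values of $A$ describe outgoing waves. These have little weight in the norm

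$$\|\psi\|_\theta=\|e^{-\theta A}\psi\|\ \ge\ \|1_D\psi\|.$$

We claim that

$$\|B_k\cdots B_{l+1}\psi\|_\theta\lesssim\|\psi\|_\theta.\tag{19}$$

It suffices to take $l=0$. Since $v(0,\delta)=0$ we have $|v|\le|x|$, hence $\operatorname{Re}z^2\ge0$. The continued mask $e^{-z^2/L^2}$ is thus a holomorphic contraction on every contour. It can be included in the factors of (12) without changing their bounds or the validity of (13).

Choose

$$\delta_l=\sqrt{\tau\min(l,k-l)}.\tag{20}$$

At $\zeta_*$, the factors $P_1$ and $P_k$ have norm at most $C\tau^{-d/2}$, by (8) and (9). For $1<l<k$, let $r=\min(l-1,k-l)$. Then $\delta_{l-1}^2,\delta_l^2\ge\tau r$ and $(\delta_l-\delta_{l-1})^2\le\tau/4r$. Using (8), and (11) with $\delta(t)$ linear, we get $\|P_l\|\le e^{C/r}$. Each $r$ occurs at most twice. Every product of consecutive factors therefore has norm at most $C\tau^{-d}k^\gamma$, uniformly in $\beta$.

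Let $\varphi$ and $\psi$ have bounded spectral support for $A$. As $\delta_0=\delta_k=0$, for real $\zeta$ we have

$$\langle\varphi,\mathcal U\psi\rangle=\big\langle(1+\bar\zeta)^{iA}\varphi,\ \mathcal U_\zeta\,(1+\zeta)^{iA}\psi\big\rangle.$$

The right side is holomorphic, so we may set $\zeta=\zeta_*$. Letting $\beta\to0$ gives

$$|\langle\varphi,B_k\cdots B_1\psi\rangle|\lesssim\|e^{\theta A}\varphi\|\,\|e^{-\theta A}\psi\|.$$

Removing the spectral cutoffs proves (19).

The same contours control the effect of the mask. By (8) and (9), $\|[\,|x|,P_l]\|\lesssim1$. Commuting $|x|$ through the product until it acts on $\Psi_0$ gives $\|\,|x|P_l\cdots P_1\Psi_0\|\lesssim1$. Also $|1-e^{-z^2/L^2}|\le C|x|/L$. Insert the masks one at a time, use (13), and let $\beta\to0$. For $\Phi_k=B_k\cdots B_1\Psi_0$ this yields

$$\|1_D(\Phi_k-\Psi_k)\|\lesssim1/L.\tag{21}$$

### C. The error

We pass from $\Phi_k$ to $\Xi_k$ in three steps.

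*Filtering in $A$.* Define $f_+$ like $f$, with the integral taken over $(-\infty,M]$. Let $F_+$ and $F$ be the identity on $L^2(D)$, and $f_+(A)$ and $f(A)$ outside. The exponential moment of the Gaussian gives

$$0\le1-f_+(\kappa)\le2e^{\theta(\kappa-M)},\qquad0\le f_+(\kappa)-f(\kappa)\le2e^{-\theta(\kappa+M)},$$

and similarly $f(\kappa)\le2e^{-\theta M}$ for $|\kappa|\ge2M$. Since $e^{-\theta M}=1/L$,

$$\|(1-F_+)\psi\|_\theta\le\frac2L\|\psi\|,\qquad\|(F_+-F)\psi\|\le\frac2L\|\psi\|_\theta.\tag{22}$$

Let $u_0=\Psi_0$, $\tilde u_k=B_ku_{k-1}$ and $u_k=F_+\tilde u_k$. All these have norm at most one, and

$$\Phi_k-u_k=\sum_{l=1}^kB_k\cdots B_{l+1}(1-F_+)\tilde u_l.$$

By (19) and (22),

$$\|\Phi_k-u_k\|_\theta\lesssim1/L.\tag{23}$$

As $\|\Psi_0\|_\theta=1$, (19) and (23) give $\|u_k\|_\theta\lesssim1$ and then $\|\tilde u_k\|_\theta\lesssim1$. The second half of (22) now shows that the incoming part is small:

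$$\|u_k-F\tilde u_k\|\lesssim1/L.\tag{24}$$

*Localizing in $s$.* Since $s\le|x|$, the mask gives $\|s\tilde u_k\|\le CL$ and $\|s^d\tilde u_k\|\le CL^d$. The part of $\tilde u_k$ in $s>e^\ell$ thus has norm at most $CLe^{-\ell}\le C/L$.

Outside $D$, $F$ is convolution in $y$ with

$$\check f(y)=\frac{\sin My}{\pi y}\,e^{-y^2}.$$

Young's inequality with the weight $e^{dy}$ gives $\|s^dF\tilde u_k\|\le CML^d$. By Cauchy–Schwarz, $\|F\tilde u_k\|_{L^1}\le CML^d$. Also $\|u_0\|_{L^1}\le C$.

The operator $K$ maps $L^1$ to $L^\infty$ with norm $(4\pi\tau)^{-d/2}$, and the shell $0<s<e^{-\ell}$ has volume at most $Ce^{-\ell}$. Applying (24) to $u_{k-1}$ when $k\ge2$, we obtain

$$\|1_{0<s<e^{-\ell}}\,\tilde u_k\|\lesssim1/L+ML^de^{-\ell/2}=2/L.$$

Up to an error $\lesssim1/L$, the exterior part of $\tilde u_k$ is therefore supported in $|y|\le\ell$.

*Passing to finitely many fields.* Let $\psi$ be supported in $|y|\le\ell$, and let $f_\ell$ be the Fourier transform of $\check f\,1_{|y|\le\ell}$. Then $\sup|f-f_\ell|\le e^{-\ell}$. The function $f_\ell(A)\psi$ is supported in $|y|\le2\ell$, and its Fourier series on that interval is $\sum_{\alpha\in\mathbb Z}f_\ell(\kappa_\alpha)E_\alpha E_\alpha^*\psi$. By Parseval's identity,

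$$\|(F-F_L)\psi\|\le(2e^{-\ell}+2/L)\,\|\psi\|.$$

The last two steps and (24) give $\|u_k-F_LB_ku_{k-1}\|\lesssim1/L$. Since (18) is contractive, these errors at most add up, and $\|\Xi_k-u_k\|\lesssim1/L$. Combining this with (21) and (23) proves the main result.

**Theorem 2.** *Let $V$ be any potential as in Section II, and let $\Psi_0$ be any normalized state supported in $D$. For every $0<\tau\le1$ and $L\ge2$, the scheme (17) has $N_f\le C\ln^2L$ boundary fields and does not increase $\|\psi_k\|^2+\sum_\alpha\|\phi_k^\alpha\|^2$. For every $n\ge1$,*

$$\max_{k\le n}\|\psi_k-\Psi_k\|_{L^2(D)}\le\frac CL\Big(\frac n\tau\Big)^\gamma.$$

*In particular, accuracy $\varepsilon\le1/2$ over $n$ steps is reached with*

$$N_f\le C\ln^2\frac n{\tau\varepsilon}.$$

Three remarks complete the statement.

- The operators $\mathcal K$ are explicit integrals of the one-step free kernel and the tails. They are the same at every step and for all cores. The cores act on the fields only through their values on $\Sigma$.

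- No energy cutoff or spectral assumption is made. The bound holds at thresholds and in the presence of resonances or weakly bound clusters.

- Attractive Coulomb tails satisfy (2) only with $g/|r|$ on the right, so (8) holds with $(b+\delta)^{-1}$. Part 1 of Theorem 1 is unchanged. In (20), take instead $\delta_l=t^{1/2}+t^{2/3}$ with $t=\tau\min(l,k-l)$. Then (9) still applies, and the inner factors satisfy $\ln\|P_l\|\le C/r+C\tau(\tau r)^{-2/3}$. Each $\lesssim$ acquires a factor $e^{CT^{1/3}}$, where $T=n\tau$. Hence $N_f\le C\,(T^{2/3}+\ln^2(n/\tau\varepsilon))$ suffices for charges of any sign.

## V. A lower bound in the one-dimensional case

Take $d=1$ and $V=V_0$, so that $D$ is an interval and the exterior is free. Consider any scheme on $L^2(D)\oplus\mathbb C^P$ of the form

$$\Xi_k=\big(e^{-i\tau V_0(\cdot,k\tau)}\oplus1\big)\,\mathbb K\,\Xi_{k-1},\qquad\Xi_0=(\Psi_0,0),\tag{25}$$

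where $\mathbb K$ is linear and independent of $V_0$. The scheme (17) has this form with $P=2N_f$. Suppose that (25) has accuracy $\varepsilon$ in $D$, for all $V_0$ and $\Psi_0$, up to a time $n\tau\ge3\varepsilon^{-3/2}$. We use a Hankel rank argument, of a kind also applied to quantum baths [17].

Run the scheme once with $V_0=0$, and once with $V_0=\pi/\tau$ inside $D$ at step $k$ only. The half-sum of the two runs erases the interior state at step $k$, so it factors through $\mathbb C^P$. With $\varphi=|D|^{-1/2}1_D$, the matrix

$$H_{k'k}=\langle\varphi,K^{k'}(1-1_D)K^k\varphi\rangle,\qquad1\le k,k'\le n/2,$$

is therefore entrywise within $\varepsilon$ of a matrix of rank at most $P$.

Let $t=k\tau$ and $t'=k'\tau$ be at least $1/\varepsilon$. The free kernel gives $\|1_DK^k1_D\|\le Ct^{-1/2}$, and hence

$$H_{k'k}=|D|\,\big(4\pi i(t+t')\big)^{-1/2}+O(\varepsilon).$$

Choose $t_j=\varepsilon^{-1}e^{j\Delta}$ for $0\le j\le P+1$, with $\Delta=\ln(1/\varepsilon)/(2P+2)$. Rounding these times up to multiples of $\tau$ changes the leading term by $O(\varepsilon)$. Multiply the entries by $(t_jt_{j'})^{1/4}\le\varepsilon^{-3/4}$. It follows that the Toeplitz matrix

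$$G\big((j-j')\Delta\big),\qquad G(y)=\big(2\cosh(y/2)\big)^{-1/2},$$

is within $C(P+2)\varepsilon^{1/4}$, in norm, of a singular matrix.

On the other hand, Euler's beta integral and Stirling's formula give

$$\hat G(\kappa)=\pi^{-1/2}\,|\Gamma(\tfrac14+i\kappa)|^2\ge ce^{-4|\kappa|}.$$

By Poisson summation the symbol of the Toeplitz matrix is at least $c\Delta^{-1}e^{-4\pi/\Delta}$, and so is its smallest eigenvalue. Thus $e^{-4\pi/\Delta}\le C\varepsilon^{1/4}\ln(1/\varepsilon)$. Taking logarithms gives:

**Theorem 3.** *For sufficiently small $\varepsilon$, every scheme (25) that has accuracy $\varepsilon$ for all $V_0$ and $\Psi_0$ up to time $3\varepsilon^{-3/2}$ has $P\ge c\ln^2(1/\varepsilon)$.*

For fixed $\tau$ and $n\tau$ of order $\varepsilon^{-3/2}$, this matches Theorem 2. It also shows that no scheme (25) with finite memory is exact for all times.

## VI. Examples

For $N=2$ the domain $D$ is a ball. With vanishing tails one recovers the class of potentials of [3], and the stored history is replaced by $N_f$ fields.

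For three particles on a line, $X$ is a plane and the cores fill three infinite strips. The set $\rho Z$ is a hexagon. Its two sides perpendicular to the line $x_{ij}=0$ cover the range $|x_{ij}|\le\rho(m_i+m_j)$. The domain $D$ is this hexagon thickened, with rounded corners. Each strip leaves $D$ at a right angle through a flat side, which is the content of (16).

For two protons and a neutron, modelled by local scalar forces, $d=6$ and the Coulomb tail is repulsive. Nuclear forces of finite range or with Yukawa tails satisfy the hypotheses. Theorem 2 therefore applies to proton–deuteron wave packets both below and above the break-up threshold. Cutting off the part of the packet initially outside $D$ adds at most its norm to the error.

## VII. Conclusion

Transparent conditions have been obtained for $N$-body interactions that extend to infinity in configuration space. In continuous time they consist of an exact local equation with a polynomially bounded propagator. In discrete time they consist of a contractive recursion for $O(\ln^2(n/\tau\varepsilon))$ boundary fields. The constants do not depend on the strength, regularity or time dependence of the cores.

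Several ingredients are borrowed: complex stretching along the normals of a convex body [18], distortion adapted to the collision planes [12], convex functions rescaled with time (Dereziński [13]), and the filtering of outgoing waves [14]. The new step is the estimate (11) on a contour that expands and returns. It turns exponential growth into polynomial growth, which is what makes a polylogarithmic memory possible.

There are limitations. The constants have not been evaluated, and no numerical test is reported. The operators in (17) are nonlocal in space, and their discretization in $D$ and along $\Sigma$ has not been analyzed. Theorem 2 concerns the split-operator scheme, and we have not proved its analogue for the Crank–Nicolson scheme used in [3]. Optimality is established only in the one-dimensional setting of Section V.

## References

[1] X. Antoine, A. Arnold, C. Besse, M. Ehrhardt and A. Schädle, Commun. Comput. Phys. **4**, 729 (2008).

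[2] V. A. Baskakov and A. V. Popov, Wave Motion **14**, 123 (1991).

[3] M. Mangin-Brinet, J. Carbonell and C. Gignoux, Phys. Rev. A **57**, 3245 (1998).

[4] A. M. Ermolaev, I. V. Puzynin, A. V. Selin and S. I. Vinitsky, Phys. Rev. A **60**, 4831 (1999); J. Kaye and L. Greengard, arXiv:1812.04200.

[5] R. M. Feshchenko and A. V. Popov, arXiv:2105.10784; S. Yadav and V. Vaibhav, arXiv:2403.07787.

[6] M. Ehrhardt and C. Zheng, arXiv:2408.00671.

[7] C. Lubich and A. Schädle, SIAM J. Sci. Comput. **24**, 161 (2002); A. Arnold, M. Ehrhardt and I. Sofronov, Commun. Math. Sci. **1**, 501 (2003); S. Jiang and L. Greengard, Comm. Pure Appl. Math. **61**, 261 (2008). See also J. Kaye, A. Barnett and L. Greengard, arXiv:2001.06113.

[8] B. Li, J. Zhang and C. Zheng, SIAM J. Sci. Comput. **40**, A4083 (2018).

[9] B. Simon, Phys. Lett. A **71**, 211 (1979); W. Hunziker, Ann. Inst. H. Poincaré Phys. Théor. **45**, 339 (1986).

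[10] T. N. Rescigno, M. Baertschy, W. A. Isaacs and C. W. McCurdy, Science **286**, 2474 (1999).

[11] A. Scrinzi, arXiv:1002.2520; M. Weinmüller, M. Weinmüller, J. Rohland and A. Scrinzi, arXiv:1509.04947.

[12] C. Gérard, Helv. Phys. Acta **66**, 216 (1993).

[13] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990); D. Yafaev, Commun. Math. Phys. **154**, 523 (1993); J. Dereziński, Ann. of Math. **138**, 427 (1993).

[14] A. Soffer and C. Stucchio, arXiv:math/0609183 and arXiv:0705.3501.

[15] M. D. Feit, J. A. Fleck and A. Steiger, J. Comput. Phys. **47**, 412 (1982).

[16] P. A. Perry, Duke Math. J. **47**, 187 (1980).

[17] A. Trowbridge, arXiv:2612.39674, Proposition 5.

[18] M. Lassas and E. Somersalo, Proc. Roy. Soc. Edinburgh A **131**, 1183 (2001).
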